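\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[A short proof for KGS on $\R^+$]{A short proof of low-regularity well-posedness for the Klein-Gordon-Schr\"odinger system on $\R^+$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Compaan and Tzirakis proved local well-posedness and nonlinear smoothing for the Klein-Gordon-Schr\"odinger system on the half line in $H^{s_0}\times H^{s_1}$, for $-\frac14<s_0<\frac12$ and $|s_1|<\frac12$. They also proved global well-posedness when $s_0=0$ and the Schr\"odinger boundary value is zero. We give a short proof of these results in the full range. One elementary integral yields both bilinear estimates and the $X^{s,b}$ estimates at the boundary, and the Klein-Gordon part is solved by reflection. In the global result, the exponential bound improves to a linear one.
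\end{abstract}

\maketitle

\section{Introduction}

The Klein-Gordon-Schr\"odinger (KGS) system couples a complex nucleon field $u$ to a real meson field $n$. On the half line, with Dirichlet conditions, it reads
\begin{equation}\label{KGS}
\begin{cases}
iu_t+u_{xx}=-nu,\qquad n_{tt}-n_{xx}+n=|u|^2,\qquad x,t>0,\\
u(\cdot,0)=u_0\in H^{s_0}(\R^+),\\
n(\cdot,0)=n_0\in H^{s_1}(\R^+),\quad n_t(\cdot,0)=n_1\in H^{s_1-1}(\R^+),\\
u(0,\cdot)=g\in H^{\frac{2s_0+1}4}(\R^+),\quad n(0,\cdot)=h\in H^{s_1}(\R^+),
\end{cases}
\end{equation}
where $n_0,n_1,h$ are real. Throughout the paper
\[
-\tfrac14<s_0<\tfrac12,\qquad -\tfrac12<s_1<\tfrac12,
\]
so no compatibility condition arises at the corner. We put
\[
\sigma=\max\{0,-s_1\},\qquad b_*=\tfrac14+\max\{-s_0,\tfrac\sigma2\}\in[\tfrac14,\tfrac12).
\]

Without a boundary, the low-regularity theory of Schr\"odinger-wave systems rests on the restricted norm method of Bourgain \cite{Bo}; see \cite{GTV,BOP,CHT,Pe2}. Colliander and Kenig \cite{CK} brought that method to the half line by means of a forcing term at the boundary, and their construction was adapted to Schr\"odinger equations in \cite{Ho,Ca}. Erdo\u{g}an and Tzirakis \cite{ET1,ET2} combined the method with the Laplace transform formulas of \cite{BSZ} to treat the cubic Schr\"odinger equation and the Zakharov system. Building on their work, Compaan and Tzirakis \cite{CT} obtained the two theorems below, the second with an exponential bound. We know of no other proof, and our purpose is to give a simpler one.

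We use the solution class of \cite{CT}; the spaces are defined in Section \ref{notation}. Let $Q_T=\R^+\times(0,T)$.

\begin{definition}\label{def}
Fix $b_*<b<\frac12$. A solution of \eqref{KGS} on $[0,T]$ is the restriction to $Q_T$ of a pair $(u,n)$ in
\begin{equation}\label{class}
\big[X^{s_0,b}\cap C_tH^{s_0}_x\cap C_xH_t^{\frac{2s_0+1}4}\big]\times\big[Y^{s_1,b}\cap C_tH^{s_1}_x\cap C_xH^{s_1}_t\big]
\end{equation}
which satisfies the equations in $\cD'(Q_T)$ and takes the prescribed initial and boundary values. The condition on $n_t$ is understood in $C([0,T];\cD'(\R^+))$.

The system is locally well-posed if all data give rise to exactly one solution on $[0,T]$, with $T>0$ depending on the data only through their norms, and this solution depends continuously on the data. It is globally well-posed if every $T$ is allowed.
\end{definition}

Let $W$ and $V$ be the solutions of the linear Schr\"odinger and Klein-Gordon problems with the data in \eqref{KGS}.

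\begin{theorem}\label{local}
For every $b\in(b_*,\frac12)$, the system \eqref{KGS} is locally well-posed, and the solution map is Lipschitz on bounded sets of data. If $a_0<\min\{\frac12,s_1+\frac12\}$ and $a_1<2s_0-s_1+\frac12$, then
\[
u-W\in C([0,T];H^{s_0+a_0}(\R^+)),\qquad n-V\in C([0,T];H^{s_1+a_1}(\R^+)).
\]
\end{theorem}

\begin{remark}
In \cite{CT} the problem is first rewritten as an integral equation on $\R\times\R$, which involves a choice of extensions to $x<0$. The restriction to $Q_T$ is then shown not to depend on the extension of the data. Definition \ref{def}, which is modelled on \cite{Ca}, refers only to \eqref{KGS}. Uniqueness in this sense includes independence of all such choices.
\end{remark}

\begin{theorem}\label{global}
If $s_0=0$ and $g=0$, then \eqref{KGS} is globally well-posed. For all $t\ge0$ we have $\|u(t)\|_{L^2}=\|u_0\|_{L^2}$ and
\begin{multline}\label{growth}
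\|n(t)\|_{H^{s_1}}+\|n_t(t)\|_{H^{s_1-1}}\\
\lesssim\|n_0\|_{H^{s_1}}+\|n_1\|_{H^{s_1-1}}+(1+t)\|h\|_{H^{s_1}}+t\|u_0\|_{L^2}^2,
\end{multline}
where all norms are taken on $\R^+$.
\end{theorem}

\begin{remark}
The hypothesis of \cite[Theorem 1.5]{CT} is printed as $h=0$. The proof there assumes $g=0$, which is what conservation of the $L^2$ norm requires.
\end{remark}

The proof is shortened in four places.

First, the two bilinear estimates, which take a long case analysis in \cite{CT}, are instances of one trilinear estimate. Young's inequality removes the time frequencies and leaves the integral
\[
\int\lb\xi\rb^{-2r}\lb\tau+\xi^2\rb^{-2\beta}\,d\xi .
\]
The same integral controls the Schr\"odinger trace and boundary operator. Reducing multilinear estimates to integrals in the spatial frequencies is a familiar strategy; see \cite{GTV,BOP}, and \cite{COS} for a systematic version.

Second, the Klein-Gordon equation gains a derivative, so it suffices to place $|u|^2$ in $Y^{0,-b}$. Odd reflection is bounded on this space. Hence we need neither the Klein-Gordon boundary operator of \cite{CT} nor the correction terms in the trace of the Duhamel integral. Odd reflection already appears in the global argument of \cite{CT}. We insert the boundary value through the wave $h(t-x)$, as in \cite{ET2}.

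Third, after the substitution $u=e^tv$ the Schr\"odinger solution operators become Fourier multipliers without singularities. Exponential weights in time are classical in boundary value problems \cite{Kr}. Our boundary operator is a damped form of the one in \cite{Ho}, and its $C_tH^s_x$ bound follows the argument in \cite{Ho,Ca}.

Fourth, we run the contraction in spaces of restrictions to $Q_T$, so that uniqueness needs no approximation by smoother solutions. Global existence needs no doubling scheme as in \cite{CHT,CT}, because $L^1\subset H^{s_1-1}$. Pecher \cite{Pe1} uses charge conservation in the same way for the one-dimensional Dirac-Klein-Gordon system.

The rest of this section fixes notation, gives the solution formulas, and lists the textbook facts that we quote. Section \ref{apriori} states the linear estimates and proves the trilinear one. Theorem \ref{local} is proved in Sections \ref{lwp} and \ref{uniq}, and Theorem \ref{global} in Section \ref{gwp}. Section \ref{proofs} contains the proofs of the lemmas.

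\subsection{Notation \& Function Spaces}\label{notation}

We write $\wh f(\xi)=\int e^{-ix\xi}f(x)\,dx$, and use the same convention in $t$ and in $(x,t)$. Partial transforms are denoted by $\cF_x$ and $\cF_t$. Set
\[
\lb\xi\rb=(1+\xi^2)^{1/2},\qquad \Lambda=(1-\partial_x^2)^{1/2},\qquad \kappa(s)=\tfrac{2s+1}4 .
\]
Let $\chi$ be the indicator function of $\R^+$ and $\theta(t)=\chi(t)e^{-t}$. Fix $\eta\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$, and let $\eta_T(t)=\eta(t/T)$. For time intervals longer than $1$ we widen $\eta$, which changes only the constants.

The space $H^s(\R^+)$ consists of restrictions of elements of $H^s(\R)$. In particular $H^{s_1-1}(\R^+)$ is the dual of $H_0^{1-s_1}(\R^+)$. The restricted norms are
\[
\|u\|_{X^{s,b}}=\|\lb\xi\rb^s\lb\tau+\xi^2\rb^b\wh u\|_{L^2},\qquad
\|n\|_{Y^{s,b}}=\|\lb\xi\rb^s\lb|\tau|-|\xi|\rb^b\wh n\|_{L^2}.
\]
Since $||\tau|-|\xi||=\min_\pm|\tau\mp\xi|$, for $b\ge0$ the space $Y^{s,b}$ is the sum of the spaces $Y^{s,b}_\pm$ with weights $\lb\xi\rb^s\lb\tau\mp\xi\rb^b$, as in \cite{CT}. The symbols $C_t$ and $C_x$ refer to bounded continuous functions on $\R$. We abbreviate
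\[
\cX^{s,b}=X^{s,b}\cap C_tH^s_x\cap C_xH_t^{\kappa(s)},\qquad
\cY^{s,b}=Y^{s,b}\cap C_tH_x^s\cap C_xH^s_t .
\]
A subscript $T$ indicates the Banach space of restrictions to $Q_T$, with the quotient norm.

Finally, $f^o(x)=(\chi f)(x)-(\chi f)(-x)$ is the odd extension in $x$. For $n_1$ it is defined by $\lb n_1^o,\varphi\rb=\lb n_1,(\varphi-\varphi(-\cdot))|_{\R^+}\rb$. This gives an element of $H^{s_1-1}(\R)$, because $\frac12<1-s_1<\frac32$ and $\varphi-\varphi(-\cdot)$ vanishes at the origin.

\subsection{Fixed-Point Equation Formulation}

The substitution $u=e^tv$ turns $i\partial_t+\partial_x^2$ into $L=i\partial_t+i+\partial_x^2$. The symbol $i-\tau-\xi^2$ of $L$ has modulus $\lb\tau+\xi^2\rb$, so $L^{-1}$ is an isometry from $X^{s,\beta-1}$ to $X^{s,\beta}$. It is given by
\begin{equation}\label{retarded}
L^{-1}F(t)=-i\int_{-\infty}^te^{-(t-t')}e^{i(t-t')\partial_x^2}F(t')\,dt' .
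\end{equation}
Let $k=\sqrt{\tau-i}$, with $\operatorname{Re}k>0$. Define the boundary operator by
\[
\cF_t(\cB f)(x,\tau)=e^{-k|x|}\wh f(\tau).
\]
Then $L\cB f=0$ for $x\neq0$, and $\cB f(0,\cdot)=f$. For the Schr\"odinger equation we set
\begin{align*}
W&=e^{it\partial_x^2}u_0^o+e^t\cB(\theta g),\\
\cS F&=e^t\big(z-\cB[z(0,\cdot)]\big),\qquad z=L^{-1}(\theta(t)F).
\end{align*}
For the Klein-Gordon equation we set
\begin{align*}
\cK G&=\int_0^t\Lambda^{-1}\sin((t-t')\Lambda)\,G^o(t')\,dt',\\
V&=\cos(t\Lambda)n_0^o+\Lambda^{-1}\sin(t\Lambda)n_1^o+m-\cK m,\qquad m(x,t)=(\chi h)(t-x).
\end{align*}
We will see that \eqref{KGS} is equivalent to
\begin{equation}\label{fixed}
u=W-\cS(nu),\qquad n=V+\cK(|u|^2)\qquad\text{in }Q_T .
\end{equation}

\subsection{Fundamental Estimates}

Let $\phi$ be real and continuous, and let $U(t)$ be the multiplier $e^{it\phi(\xi)}$. Let $X_\phi^{s,b}$ be the space with weight $\lb\xi\rb^s\lb\tau-\phi(\xi)\rb^b$. We quote the following from \cite[\S2.6]{Tao} and \cite[\S2]{GTV}. Multiplication by a Schwartz function of $t$ is bounded on $X^{s,b}_\phi$, and $X^{s,\beta}_\phi\subset C_tH^s_x$ if $\beta>\frac12$. For $0\le b<b'<\frac12$ and $0<T\le1$,
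\begin{gather}
\|\eta U(t)f\|_{X_\phi^{s,1}}\lesssim\|f\|_{H^s},\label{free}\\
\Big\|\eta\int_0^tU(t-t')F(t')\,dt'\Big\|_{X_\phi^{s,1-b}}\lesssim\|F\|_{X_\phi^{s,-b}},\label{duhamel}\\
\|\eta_TF\|_{X_\phi^{s,-b'}}\lesssim T^{b'-b}\|F\|_{X_\phi^{s,-b}}.\label{gain}
\end{gather}
We also use the Sobolev product rule \cite[Theorem 8.3.1]{Hor},
\begin{equation}\label{product}
\|f_1f_2\|_{H^{r_1+r_2-\frac12}(\R)}\lesssim\|f_1\|_{H^{r_1}}\|f_2\|_{H^{r_2}},\qquad r_1,r_2<\tfrac12,\quad r_1+r_2>0,
\end{equation}
and the fact that multiplication by $\chi$ is bounded on $H^s(\R)$ for $|s|<\frac12$ \cite[Chapter 1]{LM}.

Apply the last fact in $t$, with $\xi$ fixed. It shows that multiplication by $\theta(t)$ is bounded on $X^{s,b}$ for $|b|<\frac12$. Applied in $x$, with $\tau$ fixed, it shows that multiplication by $\chi(x)$ is bounded on $Y_\pm^{0,b}$ for $0\le b<\frac12$. The same then holds on $Y^{0,b}$ and on its dual, so
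\begin{equation}\label{odd}
\|G^o\|_{Y^{0,-b}}\lesssim\|G\|_{Y^{0,-b}},\qquad 0\le b<\tfrac12 .
\end{equation}

The one integral that we need is the following.

\begin{lemma}\label{calc}
Let $N=\lb\tau\rb^{1/2}$, $A=\{\xi:N/2\le\lb\xi\rb\le2N\}$, and $0<\beta\neq\frac12$. Then
\begin{align}
\int_A\lb\xi\rb^{-2r}\lb\tau+\xi^2\rb^{-2\beta}d\xi&\lesssim N^{1-2r-\min\{4\beta,2\}}&&\text{for all }r,\label{near}\\
\int_{A^c}\lb\xi\rb^{-2r}\lb\tau+\xi^2\rb^{-2\beta}d\xi&\lesssim N^{1-2r-4\beta}&&\text{for }\tfrac12-2\beta<r<\tfrac12.\label{far}
\end{align}
\end{lemma}

\section{A Priori Estimates}\label{apriori}

\subsection{Linear Estimates}

In the next three lemmas $b,b'\in[0,\frac12)$ are arbitrary. The proofs are in Section \ref{proofs}.

\begin{lemma}\label{schr}
\textup{(i)} $W$ solves the linear Schr\"odinger problem with data $(u_0,g)$, and
\[
\|\eta W\|_{\cX^{s_0,b}}\lesssim\|u_0\|_{H^{s_0}(\R^+)}+\|g\|_{H^{\kappa(s_0)}(\R^+)}.
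\]
\textup{(ii)} If $|s|<\frac12$, then $\|\eta\cS F\|_{\cX^{s,b}}\lesssim\|F\|_{X^{s,-b'}}$. The function $v=\cS F$ solves $iv_t+v_{xx}=F$ for $x,t>0$ with zero initial and boundary values.

\noindent\textup{(iii)} If $\frac12\le s<\frac32$, then $\|\eta\cS F\|_{C_tH^s_x}\lesssim\|F\|_{X^{s,-b'}}+\|F\|_{L^2_tH_x^{s-1}}$.
\end{lemma}

\begin{lemma}\label{kg}
\textup{(i)} $V$ solves the linear Klein-Gordon problem with data $(n_0,n_1,h)$, and
\[
\|\eta V\|_{\cY^{s_1,b}}\lesssim\|n_0\|_{H^{s_1}(\R^+)}+\|n_1\|_{H^{s_1-1}(\R^+)}+\|h\|_{H^{s_1}(\R^+)}.
\]
\textup{(ii)} We have $\|\eta\cK G\|_{\cY^{s_1,b}\cap C_tH^1_x}\lesssim\|G\|_{Y^{0,-b'}}$. The function $v=\cK G$ solves $v_{tt}-v_{xx}+v=G$ for $x,t>0$ with zero initial and boundary values.
\end{lemma}

The formula for $\cK$ also gives, for any $r$ and $t\ge0$,
\begin{equation}\label{energy}
\|\cK G(t)\|_{H^{r+1}}+\|\partial_t\cK G(t)\|_{H^r}\le2\int_0^t\|G^o(t')\|_{H^r}\,dt' .
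\end{equation}

\begin{lemma}\label{reflect}
Let $P$ be $i\partial_t+\partial_x^2$ or $\partial_t^2-\partial_x^2+1$, and let $|s|<\frac12$. Suppose that $v$ belongs to $\cX_T^{s,b}$ or $\cY_T^{s,b}$, that $v(0,\cdot)=0$, and that $Pv=F\in L^2(Q_T)$. Then $Pv^o=F^o$ in $\R\times(0,T)$. If $F=0$ and the initial data of $v$ vanish, then $v=0$.
\end{lemma}

\subsection{Nonlinear Estimates}

\begin{proposition}\label{tri}
Let $\frac14<b<\frac12$, $r_0\ge0$, and $r_1,r_2<\frac12$. If $r_1+r_2\ge r_0+\frac12-2b$, then for $n,u,v\in H^\infty(\R^2)$,
\[
\Big|\iint nu\overline v\,dx\,dt\Big|\lesssim\|n\|_{Y^{-r_0,b}}\|u\|_{X^{r_1,b}}\|v\|_{X^{r_2,b}}.
\]
\end{proposition}

\begin{proof}
It is enough to prove this with the $Y_\pm^{-r_0,b}$ norm of $n$. By Plancherel's theorem the integral runs over frequencies $(\xi_j,\tau_j)$, $j=0,1,2$, of $n,u,v$ with $\xi_0+\xi_1=\xi_2$ and $\tau_0+\tau_1=\tau_2$. The modulations $\lambda_0=\tau_0\mp\xi_0$, $\lambda_1=\tau_1+\xi_1^2$, $\lambda_2=\tau_2+\xi_2^2$ satisfy
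\[
\lambda_2-\lambda_1-\lambda_0=\Omega:=(\xi_2\pm\tfrac12)^2-(\xi_1\pm\tfrac12)^2 .
\]
Let $f_j(\xi_j,\lambda_j)$ be the absolute values of the three Fourier transforms multiplied by their weights, and let $F_j(\xi)=\|f_j(\xi,\cdot)\|_{L^2}$.

Fix $\xi_1,\xi_2$ and integrate in the modulations. One of the three is at least $|\Omega|/3$ in size, and its weight contributes $\lb\Omega\rb^{-b}$. For the other two, $\|\lb\lambda\rb^{-b}f_j\|_{L_\lambda^{4/3}}\lesssim F_j$ since $\lb\lambda\rb^{-b}\in L^4$. By Young's inequality $L^{4/3}*L^{4/3}\subset L^2$, the integral is bounded by
\[
\iint M(\xi_1,\xi_2)F_0(\xi_2-\xi_1)F_1(\xi_1)F_2(\xi_2)\,d\xi_1d\xi_2,\qquad
M=\frac{\lb\xi_2-\xi_1\rb^{r_0}}{\lb\xi_1\rb^{r_1}\lb\xi_2\rb^{r_2}\lb\Omega\rb^b}.
\]
By symmetry we may restrict to $|\xi_1|\le|\xi_2|$. Put $r=\max\{r_1,0\}\in[0,\frac12)$, and use Lemma \ref{calc} with $\beta=b$, $\xi=\xi_1\pm\frac12$ and $\tau=-(\xi_2\pm\frac12)^2$. Then $N\approx\lb\xi_2\rb$, and
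\begin{align*}
\int_{|\xi_1|\le|\xi_2|}M^2\,d\xi_1&\lesssim N^{2(r_0-r_1-r_2+r)}\int\lb\xi\rb^{-2r}\lb\tau+\xi^2\rb^{-2b}d\xi\\
&\lesssim N^{2(r_0-r_1-r_2+\frac12-2b)}\le1 .
\end{align*}
The Cauchy-Schwarz inequality, applied to $MF_2$ and $F_0F_1$, finishes the proof.
\end{proof}

Take $(r_0,r_1,r_2)=(\sigma,s_0,-s_0-a)$ and $(0,s_0,s_0)$. By duality we obtain, for $b_*<b<\frac12$,
\begin{align}
\|nu\|_{X^{s_0+a,-b}}&\lesssim\|n\|_{Y^{s_1,b}}\|u\|_{X^{s_0,b}},\qquad0\le a\le2b-\tfrac12-\sigma,\label{bi1}\\
\|u\overline v\|_{Y^{0,-b}}&\lesssim\|u\|_{X^{s_0,b}}\|v\|_{X^{s_0,b}}.\label{bi2}
\end{align}
These estimates define the products in Definition \ref{def}. Namely, we convolve each factor with a compactly supported approximate identity on $\R^2$, multiply, and pass to the limit. The restriction of a product to $Q_T$ therefore depends only on the restrictions of the factors. By the same approximation, the products and their odd extensions agree with those defined by \eqref{product}, or pointwise, whenever the latter make sense.

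\section{Local Existence \& Smoothing}\label{lwp}

Fix $b_*<b<b'<\frac12$ and $\epsilon=b'-b$. Write $\cX_T=\cX_T^{s_0,b}$ and $\cY_T=\cY_T^{s_1,b}$. Lemmas \ref{schr}--\ref{reflect} and the estimates \eqref{bi1}, \eqref{bi2} show that a pair in $\cX_T\times\cY_T$ is a solution if and only if it satisfies \eqref{fixed}.

Lemma \ref{reflect} also shows that the restrictions of $\cS F$ and $\cK G$ to $Q_T$ depend only on those of $F$ and $G$. In particular $\cS F=\cS(\eta_TF)$ in $Q_T$. Apply Lemmas \ref{schr}(ii) and \ref{kg}(ii), together with \eqref{gain}, \eqref{bi1} and \eqref{bi2}, to arbitrary extensions and take the infimum. Uniformly in $0<T\le1$ this gives
\begin{equation}\label{key}
\|\cS(nu)\|_{\cX_T}\lesssim T^\epsilon\|n\|_{\cY_T}\|u\|_{\cX_T},\qquad
\|\cK(u\overline v)\|_{\cY_T}\lesssim\|u\|_{\cX_T}\|v\|_{\cX_T}.
\end{equation}
In the first bound, $\|n\|_{\cY_T}$ may be replaced by the $Y^{s_1,b}$ norm of any extension of $n$.

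Eliminating $n$ from \eqref{fixed} leaves the equation
\[
u=\Gamma u:=W-\cS\big((V+\cK(|u|^2))u\big).
\]
Choose $R\ge1$, depending only on the norms of the data, with $\|W\|_{\cX_1}+\|V\|_{\cY_1}\le R/2$. On the ball of radius $R$ in $\cX_T$, the map $\Gamma$ has Lipschitz constant at most $CT^\epsilon R^2$ by \eqref{key}, and $\Gamma0=W$. If $CT^\epsilon R^2\le\frac12$, it is a contraction of this ball. Its fixed point $u$ and the real function $n=V+\cK(|u|^2)$ form a solution. Since $W$ and $V$ are linear in the data, \eqref{key} also gives Lipschitz dependence.

We turn to smoothing. Insert any extension of $(u,n)$ into the right sides of \eqref{fixed} and multiply by $\eta$. By Lemmas \ref{schr} and \ref{kg}, the result is an extension with compact support in time that belongs to \eqref{class} for \emph{every} $b<\frac12$. We work with this extension.

Let $0\le a_0<\min\{\frac12,s_1+\frac12\}=\frac12-\sigma$ and $s=s_0+a_0<1$. Taking $b$ close to $\frac12$ in \eqref{bi1} gives $nu\in X^{s,-b}$. If $s<\frac12$, then $u-W\in C([0,T];H^s)$ by Lemma \ref{schr}(ii). If $s\ge\frac12$, then $s_0-\sigma>s-\frac12\ge0$, so \eqref{product} gives
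\[
nu\in L^2_tH_x^{s_0-\sigma-\frac12}\subset L^2_tH_x^{s-1},
\]
and Lemma \ref{schr}(iii) yields the same conclusion.

Next, $n-V=\cK(|u|^2)\in C([0,T];H^1)$ by Lemma \ref{kg}(ii). If $s_0>\frac14$, then $(|u|^2)^o\in C_tH_x^{2s_0-\frac12}$ by \eqref{product}, and \eqref{energy} applies. In all cases
\[
n-V\in C\big([0,T];H^{\max\{1,\,2s_0+\frac12\}}(\R^+)\big).
\]
This implies the claim for $n$, because $s_1+a_1<2s_0+\frac12$.

\section{Uniqueness}\label{uniq}

Let $(u,n)$ and $(\wt u,\wt n)$ be solutions on an arbitrary interval $[0,T]$ with the same data, and let $R\ge1$ bound their norms. The differences have zero initial and boundary values. By Lemma \ref{reflect},
\[
u-\wt u=-\cS\big((n-\wt n)u+\wt n(u-\wt u)\big),\qquad n-\wt n=\cK\big(|u|^2-|\wt u|^2\big).
\]
For $\delta\le\min\{1,T\}$, the bounds \eqref{key} give
\[
\|u-\wt u\|_{\cX_\delta}\le C\delta^\epsilon R^2\|u-\wt u\|_{\cX_\delta}.
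\]
Thus $u=\wt u$, and hence $n=\wt n$, in $Q_\delta$ for some $\delta=\delta(R)>0$. The differences then have zero data at time $\delta$. Our norms are invariant under time translation, so finitely many repetitions cover $[0,T]$. This completes the proof of Theorem \ref{local}. \qed

\section{Global Existence}\label{gwp}

Let $s_0=0$ and $g=0$, and let $(u,n)$ be a solution on $[0,T]$. We first prove conservation of the $L^2$ norm. Mollify a real extension of $n$ to obtain bounded real functions $n^{(j)}\to n$ in $Y^{s_1,b}$. By \eqref{key} there is $\delta>0$, depending only on $\|n\|_{Y^{s_1,b}}$, such that the linear equations
\[
u_j=W-\cS(n^{(j)}u_j)
\]
have solutions $u_j\in\cX_\delta$, and $u_j\to u$ in $\cX_\delta$. By Lemma \ref{reflect}, $u_j^o\in C([0,\delta];L^2(\R))$ solves the Schr\"odinger equation on the line with the bounded real potential $n^{(j)}(|x|,t)$. Its $L^2$ norm is therefore constant. Letting $j\to\infty$ and repeating on successive intervals of length $\delta$, we get $\|u(t)\|_{L^2}=\|u_0\|_{L^2}$ on $[0,T]$.

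Since $s_1-1<-\frac12$, we have $L^1(\R)\subset H^{s_1-1}(\R)$. Hence
\[
\|(|u(t)|^2)^o\|_{H^{s_1-1}}\lesssim\|u_0\|_{L^2}^2 .
\]
In the formula for $V$, the free Klein-Gordon flow preserves the $H^{s_1}\times H^{s_1-1}$ norm, and
\[
\|m(t)\|_{H^{s_1}}+\|m_t(t)\|_{H^{s_1-1}}+\|m^o(t)\|_{H^{s_1}}\lesssim\|h\|_{H^{s_1}(\R^+)}.
\]
Applying \eqref{energy} with $r=s_1-1$ to $\cK(|u|^2-m)$ gives \eqref{growth}, with a constant independent of $T$.

The norms of the data at time $t_0$, including that of $h(t_0+\cdot)$, thus stay bounded for $t_0$ in bounded intervals. Theorem \ref{local} can be reapplied with a uniform step on any such interval. Overlapping local solutions agree by Section \ref{uniq}, and a smooth partition of unity in time joins their extensions into an element of \eqref{class}. Continuous dependence passes through the finitely many steps. This proves Theorem \ref{global}. \qed

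\section{Proofs of Estimates}\label{proofs}

\subsection{Proof of Lemma \ref{calc}: The Basic Integral}

On $A^c$ we have $\lb\tau+\xi^2\rb\approx N^2+\lb\xi\rb^2$. The integral in \eqref{far} is therefore bounded by a constant times
\[
N^{-4\beta}\int_{|\xi|\le N}\lb\xi\rb^{-2r}d\xi+\int_{|\xi|\ge N}|\xi|^{-2r-4\beta}d\xi\lesssim N^{1-2r-4\beta}.
\]
The bound \eqref{near} is trivial for $N\le4$. For $N>4$ we have $|\xi|\approx N$ on $A$. The substitution $\lambda=\tau+\xi^2$ then bounds the integral by a constant times $N^{-2r-1}\int_{|\lambda|\le5N^2}\lb\lambda\rb^{-2\beta}d\lambda$, which gives \eqref{near}. \qed

\subsection{Proof of Lemma \ref{schr}: The Schr\"odinger Equation on $\R^+$}

Write $\kappa=\kappa(s)$, so that $\lb\tau\rb^{2\kappa}=N^{2s+1}$.

\emph{Traces.} For $\beta>\frac12$ we claim that
\begin{equation}\label{trace}
\|z\|_{C_xH_t^\kappa}\lesssim
\begin{cases}
\|z\|_{X^{s,\beta}},&|s|<\frac12,\\
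\|z\|_{X^{s,\beta}}+\|z\|_{X^{s-1,1}},&\frac12\le s<\frac32.
\end{cases}
\end{equation}
It suffices to bound $\|\lb\tau\rb^\kappa\int|\wh z|\,d\xi\|_{L^2_\tau}$, since continuity in $x$ then follows by dominated convergence. Apply Cauchy-Schwarz in $\xi$ separately on $A$ and $A^c$. Use the weight of $X^{s,\beta}$, except on $A^c$ when $s\ge\frac12$, where we use that of $X^{s-1,1}$. In each case Lemma \ref{calc} bounds the integral of the inverse square of the weight by $CN^{-2s-1}$. This proves \eqref{trace}.

\emph{The boundary operator.} We claim that
\begin{equation}\label{bdry}
\|\cB f\|_{\cX^{s,b}}\lesssim\|f\|_{H^\kappa}\quad(|s|<\tfrac12),\qquad
\|\cB f\|_{C_tH^s_x}\lesssim\|f\|_{H^\kappa}\quad(-\tfrac12<s<\tfrac32).
\end{equation}
By density we may take $f$ in the Schwartz class. The $C_xH^\kappa_t$ bound follows from $|e^{-k|x|}|\le1$. Define $\psi$ by $\wh\psi=k\wh f$. Since $|k|=N$, we have $\|\psi\|_{H^{\kappa-1/2}}=\|f\|_{H^\kappa}$. Moreover
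\[
\wh{\cB f}(\xi,\tau)=\frac{2\wh\psi(\tau)}{\tau+\xi^2-i}.
\]
For $|s|<\frac12$, Lemma \ref{calc} with $r=-s$ and $\beta=1-b$ gives
\[
\|\cB f\|_{X^{s,b}}^2=4\int|\wh\psi(\tau)|^2\int\lb\xi\rb^{2s}\lb\tau+\xi^2\rb^{2b-2}d\xi\,d\tau
\lesssim\int N^{2s-1}|\wh\psi|^2d\tau\approx\|f\|_{H^\kappa}^2 .
\]
Now let $-\frac12<s<\frac32$, so that $|\kappa-\frac12|<\frac12$. As $\cB$ commutes with time translations, the $C_tH^s_x$ bound reduces to a bound at $t=0$. There
\[
\cF_x(\cB f)(\xi,0)=\frac1\pi\int\frac{\wh\psi(\tau)\,d\tau}{\tau+\xi^2-i}=2i\,\wh\Psi(-\xi^2),\qquad\Psi(t)=\theta(-t)\psi(t).
\]
For $|\xi|\le1$, Cauchy-Schwarz bounds the $\tau$ integral by $C\|\psi\|_{H^{\kappa-1/2}}$. For $|\xi|\ge1$, the substitution $\mu=\xi^2$ gives
\[
\int_{|\xi|\ge1}\lb\xi\rb^{2s}|\wh\Psi(-\xi^2)|^2d\xi\lesssim\int_1^\infty\mu^{s-\frac12}|\wh\Psi(-\mu)|^2d\mu
\lesssim\|\Psi\|_{H^{\kappa-1/2}}^2\lesssim\|\psi\|_{H^{\kappa-1/2}}^2 .
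\]
This proves \eqref{bdry}.

The function $e^{-k|x|}$ is bounded and analytic in $\operatorname{Im}\tau<0$. By the Paley-Wiener theorem, if $f\in H^\kappa$ vanishes for $t<0$, so does $\cB f$. By continuity $\cB f$ then vanishes at $t=0$ as well.

\emph{Conclusion.} By \eqref{free} and \eqref{trace}, $\eta e^{it\partial_x^2}u_0^o\in X^{s_0,1}\subset\cX^{s_0,b}$. This function is odd in $x$, so its trace at $x=0$ is zero. Since $0<\kappa(s_0)<\frac12$, the function $\theta g$ lies in $H^{\kappa(s_0)}(\R)$ and vanishes for $t<0$. Part (i) now follows from the properties of $\cB$.

For (ii) and (iii), the function $z=L^{-1}(\theta F)$ satisfies
\[
\|z\|_{X^{s,1-b'}}\lesssim\|F\|_{X^{s,-b'}},\qquad\|z\|_{X^{s-1,1}}\lesssim\|F\|_{L^2_tH^{s-1}_x}.
\]
It is continuous in time and vanishes for $t\le0$ by \eqref{retarded}. Its trace $z(0,\cdot)$ is controlled in $H^\kappa$ by \eqref{trace}, so \eqref{bdry} gives both estimates. Finally, $z-\cB[z(0,\cdot)]$ vanishes at $t=0$ and at $x=0$, and $L$ maps it to $e^{-t}F$ in $x,t>0$. \qed

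\subsection{Proof of Lemma \ref{kg}: The Klein-Gordon Equation on $\R^+$}

For each of the phases $\phi(\xi)=\pm\lb\xi\rb$ and $\phi(\xi)=-\xi$ we have $\lb|\tau|-|\xi|\rb\lesssim\lb\tau-\phi(\xi)\rb$. Hence $X_\phi^{s,1}\subset Y^{s,1}$ and $Y^{0,-b'}\subset X_\phi^{0,-b'}$.

(i) Apply \eqref{free} to the first three terms of $V$. Since $m^o\in C_tH^{s_1}_x$, we may apply \eqref{duhamel} with $b=0$ to $\cK m$. After multiplication by $\eta$, all four terms are bounded in $Y^{s_1,1}$ by the norms of the data. This space embeds in $C_tH^{s_1}_x$. It also embeds in $C_xH_t^{s_1}$, by Cauchy-Schwarz in $\xi$, because
\[
\lb\tau\rb^{s_1}\lesssim\lb\xi\rb^{s_1}\lb|\tau|-|\xi|\rb^{|s_1|}\qquad\text{and}\qquad1-|s_1|>\tfrac12 .
\]
This proves the estimate. The function $m$ vanishes for $t<x$, equals $h$ at $x=0$, and satisfies $m_{tt}-m_{xx}+m=m$. The other terms of $V$ are odd in $x$ and so have zero trace. Thus $V$ solves the stated problem.

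(ii) By \eqref{odd} and \eqref{duhamel}, the functions $\eta\int_0^te^{\pm i(t-t')\Lambda}G^o\,dt'$ are bounded in $C_tL^2_x$ by $C\|G\|_{Y^{0,-b'}}$. Hence $\eta\cK G$ is bounded in $C_tH^1_x\cap C^1_tL^2_x$, and so in $H^1(\R^2)$. The latter space embeds in $Y^{s_1,b}$ since $s_1,b<\frac12$, and in $C_xH_t^{1/2}$ by the trace theorem. The equation and the initial values follow from Duhamel's formula, and the boundary value is zero by oddness. \qed

\subsection{Proof of Lemma \ref{reflect}: Reflection and Linear Uniqueness}

For $\psi\in C_c^\infty(0,T)$ let $v_\psi(x)=\int v(x,t)\psi(t)\,dt$. This function is continuous on $[0,\infty)$ and vanishes at $0$. The equation says that on $\R^+$
\[
v_\psi''=iv_{\psi'}+F_\psi\qquad\text{or}\qquad v_\psi''=v_{\psi''+\psi}-F_\psi ,
\]
respectively. So $v_\psi\in C^1[0,\infty)$, and its odd extension is $C^1$ on $\R$. No boundary term appears when we differentiate this extension twice, and therefore $Pv^o=F^o$.

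Now let $F$ and the initial data vanish. Then $v^o\in C([0,T];H^s(\R))$ solves the free equation on the line with $v^o(0)=0$. In the Schr\"odinger case the Fourier transform gives $v^o=0$. In the Klein-Gordon case it gives $v^o=\Lambda^{-1}\sin(t\Lambda)f$, where $f=\partial_tv^o(0)$ is odd and supported at the origin. Thus $\wh f$ is an odd polynomial. Since $v^o(t)\in H^s$ with $s>-\frac12$, this polynomial must be zero. \qed

\end{document}
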